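# The Prandtl expansion for inhomogeneous MHD under a sharp Alfvén condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We justify the Prandtl expansion for two-dimensional inhomogeneous incompressible MHD at a no-slip, perfectly conducting wall. The expansion holds to every order in $L^\infty$, density included. It holds on every time interval on which the profiles are smooth and the two families of Alfvén speeds across the layer remain separated. This condition does not involve the viscosity or the resistivity, and it admits super-Alfvénic layers. For monotone shear layers with constant Alfvén speed it says that the Alfvén Mach number is less than 2. We prove that 2 cannot be replaced by a larger number.

## 1. Introduction

### 1.1 Setting

Let $\Omega=\mathbb T\times(0,\infty)$ and fix $\mu,\kappa>0$. We consider
$$
\begin{aligned}
&\partial_t\rho+u\cdot\nabla\rho=0,\\
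&\rho(\partial_tu+u\cdot\nabla u)+\nabla p-H\cdot\nabla H=\mu\varepsilon\Delta u,\\
&\partial_tH+u\cdot\nabla H-H\cdot\nabla u=\kappa\varepsilon\Delta H,
\end{aligned}\tag{1.1}
$$
$$
\nabla\cdot u=\nabla\cdot H=0,\qquad u=0,\quad \partial_yH_1=H_2=0\ \text{ on } y=0. \tag{1.2}
$$
Put $\delta=\sqrt\varepsilon$ and $Y=y/\delta$. A field is *solenoidal* if it is divergence free and tangent to the wall. Fix a constant state $W_\infty=(\rho_\infty,(u_\infty,0),(h_\infty,0))$.

A *strong solution* $W^\varepsilon=(\rho^\varepsilon,u^\varepsilon,H^\varepsilon)$ has density bounded above and away from zero, and $(u^\varepsilon,H^\varepsilon)$ differs from its constant state by an element of $L^2_tH^2\cap H^1_tL^2$. For fixed $\varepsilon$, global strong solutions are given by the classical two-dimensional energy method (cf. [2, 11]). Our estimates apply to every strong solution.

Let $\mathcal O=C^\infty([0,T];H^\infty(\Omega))$. Let $\mathcal S$ be the space of smooth functions of $(t,x,Y)$ all of whose derivatives decrease rapidly in $Y$. A *Prandtl pair* on $[0,T]$ consists of two objects, both with density bounded away from zero.

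* The first is a solution $W^0=(\rho^0,u^0,H^0)\in W_\infty+\mathcal O$ of (1.1) with $\varepsilon=0$, with $u^0,H^0$ solenoidal.
* The second is a solution of
$$
D^p\rho^p=0,\quad \rho^pD^pu^p-\mathcal B^ph^p+\partial_xp^0|_{y=0}=\mu\partial_Y^2u^p,\quad D^ph^p-\mathcal B^pu^p=\kappa\partial_Y^2h^p \tag{1.3}
$$
such that $u^p=\partial_Yh^p=0$ at $Y=0$ and
$$(\rho_b,u_b,h_b):=(\rho^p,u^p,h^p)-(\rho^0,u^0_1,H^0_1)|_{y=0}\in\mathcal S .$$

Here $D^p=\partial_t+u^p\partial_x+v^p\partial_Y$, $\mathcal B^p=h^p\partial_x+g^p\partial_Y$, and $(v^p,g^p)=-\int_0^Y\partial_x(u^p,h^p)$. The Alfvén speed in the layer is $v_A=|h^p|/\sqrt{\rho^p}$.

### 1.2 Previous results

Local solvability of (1.3) when $h^p\neq0$ is due to Liu, Xie and Yang [14] for constant density. For variable density see Gao, Huang and Yao [8] and [13, §2]. The stabilizing role of the tangential field was also identified in [9].

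Liu, Xie and Yang [15] justified the expansion for constant density, for a short time, with $L^\infty$ error $O(\varepsilon^{3/8-})$. Li and Xie [13] treated variable density and $H^{72}$ data. They obtained the error $O(\varepsilon^{1/2})$ for $(u,H)$, again for a short time. They remark that the density could be handled too, but do not prove its $L^\infty$ convergence.

Both works start without a layer. Their energy method requires a dissipation matrix to be positive (see [13, (3.19)–(3.20)]), which amounts to
$$
|u^p|<\frac{2\sqrt{\mathrm{Pm}}}{1+\mathrm{Pm}}\;v_A,\qquad \mathrm{Pm}=\frac{\mu}{\rho\kappa}. \tag{1.4}
$$
The factor in (1.4) is at most 1, and it tends to 0 as $\mathrm{Pm}\to0$ or $\infty$. To my knowledge these are the best results for general unsteady flows. For steady and plane-parallel flows see [5, 6, 16].

### 1.3 Results

We replace (1.4) by
$$
\sup_{Y\ge0}\,(u^p-v_A)<\inf_{Y\ge0}\,(u^p+v_A)\qquad\text{for all }(t,x)\in[0,T]\times\mathbb T. \tag{A}
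$$

To describe the data, let $\mathcal F$ be the space of families $f=(f^\delta)$ with an expansion
$$f\sim\sum_{l\ge0}\delta^l\big(f_l(t,x,y)+\tilde f_l(t,x,y/\delta)\big),\qquad f_l\in\mathcal O,\ \tilde f_l\in\mathcal S.$$
This means that the remainder after $n$ terms is $O(\delta^{n-m})$ in $C^m([0,T];H^m)$ for all $n,m$. The functions $f_l,\tilde f_l$ are the *profiles*. A family is *flat* if all its profiles vanish to infinite order at $t=0$. A family in $W_\infty+\mathcal F$ is *admissible* if it satisfies (1.2). Its *residual* is the error it leaves in (1.1), for a given pressure with gradient in $\mathcal F$.

Initial data are *prepared* for a pair if they equal $W_*|_{t=0}$, where $W_*$ is admissible, has flat residual, and has leading profiles that agree with the pair at $t=0$.

This is the usual compatibility requirement. For data in $W_\infty+H^\infty$ independent of $\varepsilon$, the time derivatives at $t=0$ computed from (1.1) are polynomials in $\varepsilon$. Suppose they satisfy (1.2) for all small $\varepsilon$, which is the assumption of [13, 15] taken to all orders. Then Borel's lemma in $t$ and $\varepsilon$ produces $W_*$. For such data $u^p=0$ at $t=0$, so (A) holds initially whenever $H_1\neq0$ on the wall.

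**Theorem 1.** *Let $\mu,\kappa,T>0$, and let a Prandtl pair on $[0,T]$ satisfy (A). Prepared data for this pair exist. For any prepared data there are profiles $W_l\in\mathcal O$, $\tilde W_l\in\mathcal S$ $(l\ge1)$ such that, for every $n\ge1$ and all small $\varepsilon$,*
$$
\Big\|W^\varepsilon-\sum_{l<n}\varepsilon^{l/2}\big(W_l(t,x,y)+\tilde W_l(t,x,y/\sqrt\varepsilon)\big)\Big\|_{L^\infty([0,T]\times\Omega)}\le C_n\varepsilon^{n/2}. \tag{1.5}
$$
*Here $W_0=W^0$ and $\tilde W_0=(\rho_b,(u_b,0),(h_b,0))$.*

The case $n=1$ is the estimate of [13], now including the density. Theorem 1 removes (1.4) and the smallness of the time, allows layers of order one at $t=0$, and gives all orders. It is new for constant density as well.

To test (A), let $U_0(Y)$ be smooth and nondecreasing, zero near $Y=0$, and equal to $M$ for $Y\ge2$. Let $U_s$ solve $\partial_tU_s=\mu\partial_Y^2U_s$ with $U_s|_{Y=0}=0$ and initial value $U_0$. Then
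$$W^\varepsilon_s=\big(1,(U_s(t,y/\sqrt\varepsilon),0),(1,0)\big)$$
is an exact solution and defines a Prandtl pair. This pair satisfies (A) exactly when $M<2$, whereas (1.4) requires $M<2\sqrt{\mu\kappa}/(\mu+\kappa)$.

**Theorem 2.** *Let $\mu,\kappa>0$ and $M>2$. There are such a profile $U_0$, prepared data for its pair, and sequences $\varepsilon_l\to0$, $t_l\to0$, with*
$$\|W^{\varepsilon_l}(t_l)-W_s^{\varepsilon_l}(t_l)\|_{L^\infty}\ge c\,\varepsilon_l^{2/5},\qquad c>0.$$
*The data differ from $W_s^\varepsilon(0)$ by $O(\varepsilon^N)$ in $H^N$ for every $N$. In particular (1.5) fails for $n=1$ and every $T>0$.*

Thus (A) cannot be relaxed by multiplying $v_A$ by a constant larger than 1. We do not claim that every profile violating (A) is unstable. We also work with smooth profiles. For fixed $n$ the proof uses only finitely many derivatives and compatibility conditions, but we have not counted them and do not claim to improve the index 72 of [13].

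### 1.4 Method

Condition (A) says that the layer is sub-Alfvénic in a frame moving with some speed $c(t,x)$. For ideal shear flows this is a classical stability criterion (see [12]). The corresponding combination of energy and cross-helicity is also used for current-vortex sheets [17]. We use that combination, in the good unknowns of [14, 15].

Diffusion creates two obstacles.

1. The dissipation can be indefinite when $\mu\ne\rho\kappa$. We repair it with an auxiliary field, a resistive analogue of the Lagrangian displacement of [7] (Section 3).
2. When $c\ne0$ the multiplier violates the no-slip condition, which leaves a wall term of the same order as the dissipation. We show that this term is small by a monotonicity argument for the pressure (Section 4).

## 2. Approximate solutions

**Proposition 2.1.** *Every Prandtl pair with $\inf|h^p|>0$ has prepared data. For any prepared data there are admissible families $W^{(n)}$, $n\ge1$, with these initial values and with the pair as leading profiles, such that $W^{(n)}$ has residual in $\delta^n\mathcal F$ and $W^{(n+1)}-W^{(n)}\in\delta^n\mathcal F$.*

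We first solve two linear problems.

**Lemma 2.2.** *(a) The linearization of ideal MHD at $W^0$ has a solution $(r,u,b)\in\mathcal O$, with $u,b$ solenoidal, for every force in $\mathcal O$ whose magnetic component is solenoidal.*

*(b) The linearization of (1.3), with fixed pressure, has a solution $(\tilde r,\tilde u,\tilde b)\in\mathcal S$, with $\tilde u=\partial_Y\tilde b=0$ at $Y=0$, for every force in $\mathcal S$.*

*In both cases a flat force has a flat solution.*

*Proof.* Extend the coefficients and the force to slightly negative times, keeping the linear constraints and making the force vanish near the new initial time. Extend a flat force by zero. We solve with zero initial data.

(a) For solenoidal $u,b$, the field $-u^0\cdot\nabla u+(\rho^0)^{-1}H^0\cdot\nabla b$ is tangent to the wall, and its divergence contains only first derivatives of $u,b$. The Neumann problem for the pressure therefore gives $\nabla p\in H^m$ as a continuous affine function of $(r,u,b)\in H^m$, for $m\ge1$.

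In this function and in the undifferentiated terms, replace $u,b$ by their Leray projections. In the variables $r$ and $u\pm b/\sqrt{\rho^0}$ we obtain transport equations along fields tangent to the wall, with right sides that are Lipschitz on every $H^m$. They have a smooth solution on the whole interval.

Let $u',b'$ be the gradient parts of $u,b$, and let $D^0=\partial_t+u^0\cdot\nabla$. By construction,
$$D^0u'-(\rho^0)^{-1}H^0\cdot\nabla b'\quad\text{and}\quad D^0b'-H^0\cdot\nabla u'$$
are solenoidal. Taking normal traces gives a homogeneous symmetrizable hyperbolic system on $\mathbb T$, so $u_2'=b_2'=0$ on the wall. Hence $\|\nabla u'\|_{L^2}=\|\nabla\cdot u'\|_{L^2}$, and likewise for $b'$. Taking divergences and applying Gronwall's inequality gives $u'=b'=0$.

(b) Following [14], put
$$\zeta=\frac1{h^p}\int_0^Y\tilde b,\qquad(\hat r,\hat u,\hat b)=(\tilde r,\tilde u,\tilde b)-\zeta\,\partial_Y(\rho^p,u^p,h^p).$$
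Since $\zeta=\int_0^Y\hat b/h^p$, this is an automorphism of $\mathcal S^3$. It preserves the boundary conditions. Let $\tilde v,\tilde g$ be the normal components. The integrated induction equation and the definition of $\zeta$ give
$$D^p(h^p\zeta)=-h^p\tilde v+g^p\tilde u+\kappa\partial_Y\tilde b+\text{data},\qquad \mathcal B^p(h^p\zeta)=-h^p\tilde g+g^p\tilde b .$$
These identities eliminate $\tilde v,\tilde g$, and the system is equivalent to
$$D^p\hat r=F_0,\quad \rho^pD^p\hat u-\mathcal B^p\hat b-\mu\partial_Y^2\hat u=F_1,\quad D^p\hat b-\mathcal B^p\hat u-\kappa\partial_Y^2\hat b=F_2 .$$
Each $F_i$ is a sum of data in $\mathcal S$, multiples of $\hat r,\hat u,\hat b,\partial_Y\hat b$ with $C_b^\infty$ coefficients, and a multiple of $\zeta$ with coefficient in $\mathcal S$.

The first-order part is symmetric, and $v^p/Y$, $g^p/Y$ are bounded together with their conormal derivatives. Hence the energy estimate closes with every weight $(1+Y)^l$. Now apply products of $\partial_t,\partial_x,Y\partial_Y$. Their commutators with $D^p,\mathcal B^p$ are conormal operators of the same order. The commutator $[Y\partial_Y,\partial_Y^2]=-2\partial_Y^2$ is controlled, after one integration by parts, by the dissipation at the current and preceding orders. Thus all weighted conormal derivatives of $\hat r,\hat u,\hat b,\partial_Y\hat u,\partial_Y\hat b$ are bounded in $L^2$.

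These bounds are uniform if we add a small diffusion in $x$ to the last two equations and cut off $v^p,g^p$ at large $Y$. The regularized parabolic–transport system is solved by iteration, and we pass to the limit. Finally, the last two equations bound $\partial_Y^{n+2}(\hat u,\hat b)$, and the first then bounds $\partial_Y^{n+1}\hat r$, successively for $n=0,1,\dots$. ∎

*Proof of Proposition 2.1.* By Taylor's formula, $\mathcal F$ is an algebra. It is stable under $\partial_t,\partial_x,\delta\partial_y$. The outer and inner limits
$$f^o=f_0,\qquad f^i=f_0|_{y=0}+\tilde f_0$$
are multiplicative, and $f\in\delta\mathcal F$ exactly when both vanish.

A solenoidal family $U$ has $U^o$ solenoidal and $U_2^i=0$. Therefore $U\cdot\nabla$ preserves $\mathcal F$, and its inner limit is $U_1^i\partial_x-(\int_0^Y\partial_xU_1^i)\partial_Y$. Also, the first component of a gradient has no leading layer profile.

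It follows that the residual $E=(E_\rho,E_u,E_H)$ of an admissible family lies in $\mathcal F$. Its outer limit is the residual of the ideal system, and $(E_\rho,E_{u,1},E_{H,1})^i$ is the residual of (1.3). The field $E_H$ is solenoidal, so $E_{H,2}^i=0$.

Let $w=(r,u,b)$ be an outer profile with $u,b$ solenoidal. Let $\tilde w=(\tilde r,\tilde u,\tilde b)\in\mathcal S$ satisfy $\tilde u=-u_1$ and $\partial_Y\tilde b=0$ at the wall. With $\nabla^\perp=(\partial_y,-\partial_x)$ and a cutoff $\theta(y)$ equal to 1 near 0, define
$$
\Lambda(w,\tilde w)=\Big(r+\tilde r,\ \ u+\delta\nabla^\perp\big(\theta\textstyle\int_0^Y\tilde u\big),\ \ b+\delta\nabla^\perp\big(\theta\int_0^Y\tilde b\big)-\frac{\delta^2}2\nabla^\perp\big(Y^2e^{-Y}\partial_yb_1|_{y=0}\big)\Big).
$$
This family satisfies (1.2), and its leading profiles are $w,\tilde w$.

Suppose that an admissible family has the pair as leading profiles and has residual $\delta^nG$, with $G\in\mathcal F$ and $n\ge1$. We make three corrections, updating $G$ after each one.

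1. Solve (a) with force $-G^o$. Add $\delta^n\Lambda(w,(0,-u_1|_{y=0}e^{-Y},0))$ and the corresponding pressure. Now $G^o=0$.
2. Solve (b) with force $-(G_\rho,G_{u,1},G_{H,1})^i$, and add $\delta^n\Lambda(0,\tilde w)$.
3. Add $\delta^{n+1}\int_Y^\infty G_{u,2}^i$ to the pressure.

The quadratic terms lie in $\delta^{2n}\mathcal F$, so the new residual lies in $\delta^{n+1}\mathcal F$. If $G$ is flat, then the new residual is flat and the corrections vanish at $t=0$.

The lift $\Lambda$ of the pair, after step 3 with $n=0$, has residual in $\delta\mathcal F$. Iterating and summing the corrections by Borel's lemma gives prepared data.

Now let prepared data $W_*|_{t=0}$ be given. The equations determine all time derivatives of the leading profiles at $t=0$. So the difference between the pair and the leading profiles of $W_*$ is flat. Add the lift of this difference to $W_*$, add the difference of the outer pressures to the pressure, and apply step 3 with $n=0$. This gives $W^{(1)}$, with flat residual and the prescribed initial value. Iteration gives $W^{(n)}$. ∎

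## 3. The linear estimate

Let $W=(R,U,B)$ be an admissible family whose leading profiles form a pair satisfying (A). Put $D=\partial_t+U\cdot\nabla$ and $\mathcal B=B\cdot\nabla$. For $z=(u,b)$ satisfying (1.2) and $f=(f_u,f_b)$, consider
$$
\begin{aligned}
R(Du+u\cdot\nabla U)-\mathcal Bb-b\cdot\nabla B-\mu\varepsilon\Delta u+\nabla p&=f_u,\\
Db+u\cdot\nabla B-\mathcal Bu-b\cdot\nabla U-\kappa\varepsilon\Delta b&=f_b .
\end{aligned}\tag{3.1}
$$

**Proposition 3.1.** *There are $\lambda_0,C$ such that, for $\lambda\ge\lambda_0$, $\delta\le\lambda^{-4}$ and $T'\le T$, every strong solution of (3.1) on $[0,T']$ with $z(0)=0$ satisfies*
$$\sqrt\lambda\|z\|_\lambda+\delta\|\nabla z\|_\lambda+\delta\|\partial_tz\|_\lambda+\delta^3\|\nabla^2z\|_\lambda\le C\|f\|_\lambda,$$
*where $\|g\|_\lambda=\|e^{-\lambda t}g\|_{L^2((0,T')\times\Omega)}$.*

The proof occupies Sections 3 and 4. Constants there are independent of $\lambda,\delta,T'$.

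### 3.1 The background

Let $\varpi=\min(1,y+\delta)$. Call $A$ a *coefficient* if $|\partial_{t,x}^\alpha\partial_y^lA|\lesssim\varpi^{-l}$ for all $\alpha,l$. For small $\delta$, the functions $R,1/R,U,B$ are coefficients. Since $|U_2|+|B_2|\lesssim\min(1,y)$, the functions $DA$, $\mathcal BA$ and $\delta\nabla A$ are bounded for every coefficient $A$.

Condition (A) implies $\inf|h^p|>0$. By the symmetry $H\mapsto-H$ we assume $h^p>0$. The two sides of (A) are continuous in $(t,x)$, so there is a smooth $c(t,x)$ strictly between them. Moreover $(R,U_1,B_1)-(\rho^p,u^p,h^p)=O(y+\delta)$. Hence, for some $c_0,y_0>0$,
$$B_1\ge c_0,\qquad R(U_1-c)^2\le(1-c_0)B_1^2\qquad\text{for }y\le2y_0. \tag{3.2}$$
The field $F=DB-\mathcal BU\in\mathcal F$ is solenoidal and has outer limit zero. Therefore
$$|F_1|\lesssim\delta/\varpi,\qquad |F_2|\lesssim\delta. \tag{3.3}$$
The fields $\delta\partial_iU$, $\delta\partial_iB$ and $\varepsilon\Delta B$ also satisfy (3.3). For $y\le y_0$ we can write $\partial_x=(\mathcal B-B_2\partial_y)/B_1$. So every field satisfying (3.3) obeys
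$$|F\cdot\nabla g|\lesssim|\mathcal Bg|+\delta|\nabla g|. \tag{3.4}$$

We now extend the background to $t\in\mathbb R$. First extend it and $c$ smoothly to $[-t_0,T+t_0]$ by a linear extension operator in $t$. Add to $B$ the difference $H^*-H^0$, where $H^*$ solves the ideal induction equation with the extended velocity $u^0$ and equals $H^0$ on $[0,T]$. For small $t_0$, (3.2) and (3.3) persist.

Next choose $\varsigma\in C_c^\infty(\mathbb R)$ with values in $(-t_0,T+t_0)$, with $|\varsigma'|\le1$, and with $\varsigma(t)=t$ on $[0,T]$. Replace $(R,B)$ by $(R,B)\circ\varsigma$, and $(U,c)$ by $\varsigma'\cdot(U,c)\circ\varsigma$. Then $F$ becomes $\varsigma'\cdot F\circ\varsigma$, so all the bounds above hold on $\mathbb R$. The fields $U,B$ remain solenoidal, and $U=0$ on the wall. For large $|t|$ we have $U=c=0$, and $(R,B)$ equals its value at $t=0$. We shall not use the Neumann condition on $B_1$.

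Take a cutoff $0\le\theta(y)\le1$, equal to 1 on $[0,y_0]$ and supported in $[0,2y_0]$. Set
$$h=\theta B_1+1-\theta,\qquad V=\theta(U_1-c),\qquad a=V/h .$$
These functions and $1/h$ are coefficients, and
$$1-Ra^2\ge c_0. \tag{3.5}$$

### 3.2 Good unknowns

In this subsection norms are in $L^2(\Omega)$ at a fixed time, and $\mathcal N=\|z\|+\delta\|\nabla z\|+\|f\|$. The symbol $O(\cdot)$ refers to the $L^2$ norm.

Write $u=\nabla^\perp\phi$ and $b=\nabla^\perp\psi$, with $\phi=\psi=0$ on the wall. With $\operatorname{curl}v=\partial_yv_1-\partial_xv_2$, define
$$\omega=\delta\operatorname{curl}u,\quad j=\delta\operatorname{curl}b,\quad\zeta=\psi/h,\quad \hat u=u-\zeta\nabla^\perp V,\quad\hat b=b-\zeta\nabla^\perp h=h\nabla^\perp\zeta .$$
Then $\|(\omega,j)\|=\delta\|\nabla z\|$. On the wall, $j=0$, $\hat u=0$ and $\hat b=b$. Hardy's inequality, applied to $\psi$ and to $\zeta$, shows that $\hat z=(\hat u,\hat b)$ satisfies
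$$\|\hat z\|\simeq\|z\|,\qquad\delta\|\nabla(\hat z-z)\|\lesssim\|z\| .$$
The two fields
$$X=\hat u-a\hat b=u-\nabla^\perp(V\zeta),\qquad Z=\hat b/h=\nabla^\perp\zeta$$
are solenoidal.

Integrating the induction equation from the wall gives
$$D\psi-\mathcal B\phi-\kappa\varepsilon\Delta\psi=\int_0^yf_{b,1},\qquad\mathcal B\phi=B_2u_1-B_1u_2. \tag{3.6}$$
Let $\Gamma$ be a first spatial derivative of a coefficient, and suppose that $\Gamma$ vanishes for $y\ge2y_0$. Then $\Gamma$, $D(\Gamma/h)$ and $\mathcal B(\Gamma/h)$ are bounded by $C/(y+\delta)$, while $\Gamma(B_1/h-1)$ is bounded. So (3.6), the identity $\mathcal B\psi=B_2b_1-B_1b_2$, and Hardy's inequality give
$$D(\Gamma\zeta)=-\Gamma u_2+O(\mathcal N),\qquad\mathcal B(\Gamma\zeta)=-\Gamma b_2+O(\mathcal N). \tag{3.7}$$
For any vector $v$, both $v\cdot\nabla U-v_2\nabla^\perp V$ and $v\cdot\nabla B-v_2\nabla^\perp h$ are bounded by $C|v|$. Hence (3.1) becomes
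$$
RD\hat u-\mathcal B\hat b-\mu\varepsilon\Delta u+\nabla p=O(\mathcal N),\qquad D\hat b-\mathcal B\hat u-\kappa\varepsilon\Delta b=O(\mathcal N). \tag{3.8}
$$

We also need the equation for $j$. The same bounds give
$$
\delta[\Delta,U\cdot\nabla]\psi=\delta V_{yy}\partial_x\psi+2\delta V_y\partial_xb_1+O(\mathcal N)=\mathcal B\Big(\frac\delta h(V_{yy}\psi+2V_yb_1)\Big)+O(\mathcal N).
$$
The analogous formula holds for $\delta[\Delta,\mathcal B]\phi$, with $h_y,h_{yy},\phi,u_1$ in place of $V_y,V_{yy},\psi,b_1$. Applying $\delta\Delta$ to (3.6), we obtain
$$(D-\kappa\varepsilon\Delta)j=\mathcal B\omega^*+\delta\operatorname{curl}f_b+O(\mathcal N), \tag{3.9}$$
where
$$\omega^*=\omega+\frac\delta h\big(h_{yy}\phi+2h_yu_1-V_{yy}\psi-2V_yb_1\big)=\omega+O(\|z\|).$$

### 3.3 Reduction to the whole time line

Extend $f$ by zero outside $[0,T']$. Extend $z$ by zero for $t<0$, and continue it as a solution for $t>T'$. For large $t$ we have $U=V=0$ and $f=0$. Testing (3.8) with $\hat z$ then gives
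$$\frac d{dt}\int(R|\hat u|^2+|\hat b|^2)+\mu\|\omega\|^2+\kappa\|j\|^2\le C\|z\|^2,$$
with $C$ independent of $\delta$. By this bound and parabolic regularity at fixed $\delta$, the function $e^{-\lambda t}z$ belongs to $L^2(\mathbb R;H^2)\cap H^1(\mathbb R;L^2)$ once $\lambda_0$ is large.

Until the end of Section 4, all unknowns and forces are multiplied by $e^{-\lambda t}$. This replaces $D$ by $P=D+\lambda$ in the equations. Norms and integrals are now over $\mathbb R\times\Omega$, and $\int_\partial$ is the integral over the wall and over time. Put
$$\eta=\lambda^{-1/2},\qquad\mathcal E^2=\lambda\|z\|^2+\varepsilon\|\nabla z\|^2+\|f\|^2 .$$
Thus $\|z\|\le\eta\mathcal E$, and $O(\mathcal N)$ becomes $O(\mathcal E)$. We write $I\approx J$ if $|I-J|\lesssim\eta\mathcal E^2$.

### 3.4 Energy identities

Test the two equations (3.8) with $X=\hat u-a\hat b$ and $\hat b-Ra\hat u$. The pressure drops out. The first-order terms are symmetric, and $DR,Da,\mathcal BR,\mathcal Ba$ are bounded. For the diffusion terms use
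$$-\int\varepsilon\Delta u\cdot v=\int\omega\,\delta\operatorname{curl}v+\delta\int_\partial\omega v_1$$
and its analogue for $b$. The result is
$$
\lambda\int\big(R|\hat u|^2-2Ra\,\hat u\cdot\hat b+|\hat b|^2\big)+\int\big(\mu\omega^2-a(\mu+R\kappa)\omega j+\kappa j^2\big)\approx\mu\delta\int_\partial a\,\omega b_1. \tag{3.10}
$$

The second integrand may be indefinite. To correct it, let $L=P-\kappa\varepsilon\Delta$ and solve
$$L\chi=\omega^*,\qquad\chi|_{y=0}=0,$$
in $L^2_tH^2\cap H^1_tL^2$. Put $\mathbf n=\delta\nabla^\perp\chi$ and $q=\varepsilon\Delta\chi$.

**Lemma 3.2.** *We have*
$$\lambda\|\chi\|+\sqrt\lambda\|\mathbf n\|+\sqrt\lambda\|j-\mathcal B\chi\|+\|\mathcal B\chi\|+\|D\chi\|+\|q\|\lesssim\mathcal E, \tag{3.11}$$
*and, for every coefficient $A$,*
$$\int A\big(\lambda|\mathbf n|^2+\kappa q^2+\omega q\big)\approx0,\qquad\int Ajq\approx0,\qquad\lambda\int A\,\hat b\cdot\mathbf n\approx0, \tag{3.12}$$
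$$\int A\big(R\omega^2-j^2+(\mu+R\kappa)\omega q\big)+2\lambda\int AR\,\hat u\cdot\mathbf n\approx-\mu\delta\int_\partial A\,\omega\mathbf n_1. \tag{3.13}$$

*Proof.* If $Lg=G_0+\delta\nabla\cdot G_1$ and $g=0$ on the wall, testing with $g$ gives
$$\sqrt\lambda\|g\|+\delta\|\nabla g\|\lesssim\eta\|G_0\|+\|G_1\| .$$
This bounds the first two terms of (3.11). Next,
$$[L,\mathcal B]\chi=(DB-\mathcal BU+\kappa\varepsilon\Delta B)\cdot\nabla\chi-2\kappa\delta\,\partial_i(\delta\partial_iB\cdot\nabla\chi).$$
The function $j-\mathcal B\chi$ vanishes on the wall. By (3.9) and (3.4),
$$\sqrt\lambda\|j-\mathcal B\chi\|\lesssim\mathcal E+\|\mathcal B\chi\| .$$
For large $\lambda$ this bounds the third and fourth terms of (3.11). By (3.4), the commutators of $\delta\nabla$ with $D$ and with $\mathcal B$, applied to $\chi$ or $A\chi$, are then $O(\mathcal E)$.

Let $g=-\varepsilon\nabla\cdot(A\nabla\chi)=-Aq+O(\eta\mathcal E)$. Both $P\chi$ and $\mathcal B\chi$ vanish on the wall. Integration by parts, justified by mollification in $t$, and the commutator bound give
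$$\int gP\chi\approx\lambda\int A|\mathbf n|^2,\qquad\int g\,\mathcal B\chi\approx0 .$$
Insert $P\chi=\omega^*+\kappa q$ into the first relation. The choice $A=1$ gives $\|q\|\lesssim\mathcal E$, and hence $\|D\chi\|\lesssim\mathcal E$. For general $A$ the two relations now give the first two assertions of (3.12). The third follows from
$$\lambda\int A\hat b\cdot\mathbf n=-\lambda\int\chi\,\delta\operatorname{curl}(A\hat b)\approx-\lambda\int A\chi\,\mathcal B\chi=\frac\lambda2\int(\mathcal BA)\chi^2\approx0 .$$

For (3.13), test the momentum equation in (3.8) with the solenoidal field $v=\delta\nabla^\perp(A\chi)=O(\eta\mathcal E)$. Since $(D-\lambda)\chi=\omega^*+\kappa q-2\lambda\chi$, the three terms are
$$
\begin{aligned}
\int RP\hat u\cdot v&\approx\int AR\,\omega\,(D-\lambda)\chi\approx\int AR(\omega^2+\kappa\omega q)+2\lambda\int AR\,\hat u\cdot\mathbf n,\\
-\int\mathcal B\hat b\cdot v&\approx-\int Aj\,\mathcal B\chi\approx-\int Aj^2,\\
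-\mu\int\varepsilon\Delta u\cdot v&\approx\mu\int A\omega q+\mu\delta\int_\partial A\,\omega\mathbf n_1 .
\end{aligned}
$$
Their sum is $\approx0$. ∎

Put $\nu=\frac12(\mu/R+\kappa)$ and $d=\frac12(\mu/R-\kappa)$, so that $|d|<\nu$. From (3.10) subtract (3.13) with $A=d$. Then add the three relations (3.12), with $A=2R\nu^2$, $A=-2R\nu\kappa a$ and $A=2Rad$ respectively. We obtain
$$
\begin{aligned}
&\lambda\int\Big(R|\hat u-a\hat b-d\mathbf n|^2+(1-Ra^2)|\hat b|^2+R(2\nu^2-d^2)|\mathbf n|^2\Big)\\
&\quad+\int\nu\Big(R(\omega-aj+\kappa q)^2+(1-Ra^2)j^2+\mu\kappa q^2\Big)\approx\mu\delta\int_\partial\omega\,(ab_1+d\mathbf n_1).
\end{aligned}\tag{3.14}
$$
By (3.5), the left side controls $\lambda\|z\|^2+\varepsilon\|\nabla z\|^2$, for all $\mu,\kappa>0$.

### 3.5 Conclusion, given the wall estimate

Let $\Xi=(\tau,k)$ be dual to $(t,x)$, and let $K$ be the Fourier multiplier $(\lambda^2+|\Xi|^2)^{1/2}$. Define
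$$|g|_\sigma^2=\delta\int_\partial|K^\sigma g|^2 .$$

**Lemma 3.3.** *As $\lambda\to\infty$, uniformly for $\delta\le\lambda^{-4}$,*
$$|\omega|_{-1/4}+|b_1|_{1/4}\le o(1)\,\mathcal E .$$

This is proved in Section 4. On $\{y\le\delta\}$, (3.11) bounds $\lambda\chi$, $\partial_x\chi$, $\partial_t\chi$ and $\varepsilon\partial_y^2\chi$ in $L^2$ by $C\mathcal E$. Apply the trace inequality
$$K^{1/2}|g'(0)|^2\lesssim\int_0^1(|g''|^2+K^2|g|^2)\,dY\qquad(K\ge1)$$
to the Fourier transform of $\chi$. It gives $|\mathbf n_1|_{1/4}\lesssim\mathcal E$.

Multiplication by $a$ or $d$ is uniformly bounded for $|\cdot|_{1/4}$. So the right side of (3.14) is $o(1)\mathcal E^2$, and therefore $\mathcal E\lesssim\|f\|$ for large $\lambda$. Together with (4.1) below, this proves Proposition 3.1.

## 4. Proof of the wall estimate

### 4.1 Two lemmas on ordinary differential equations

The first lemma bounds the pressure gradient at the wall. It makes no assumption on the zeros of $w$.

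**Lemma 4.1.** *Let $S,\hbar>0$ and $\beta\in\mathbb R$. Let $w$ be real on $[0,S]$, with $|w|\le C_0$ and $|w'|\le C_0\hbar$. Suppose that $\xi,\pi,e,g\in L^2(0,S;\mathbb C^2)$ satisfy*
$$\pi+w\xi=e,\qquad\xi_2'+i\beta\xi_1=g_1,\qquad\pi_1'-i\beta\pi_2=g_2 .$$
*Put $Q=\|\xi\|+\|e\|$. Then, with a constant depending only on $C_0$,*
$$|\pi_1(0)|^2\lesssim|\xi_2(0)|^2+Q\big((\hbar+|\beta|)\|e\|+\|g\|\big)+Q^2/S .$$

*Proof.* Let $s_0$ be the first zero of $w$, or $s_0=S$ if there is none. After changes of sign we may assume that $\beta\ge0$ and that $w\ge0$ on $[0,s_0]$. Put $E=Q(\beta\|e\|+\|g\|)$ and $G=\operatorname{Im}(\xi_2\bar\pi_1)$. The equations give
$$G'=\beta w|\xi|^2+r_1,\qquad(|\pi_1|^2)'=2\beta wG+r_2,\qquad\|r_1\|_{L^1}+\|r_2\|_{L^1}\lesssim E .$$
Let $s_*$ be the last point of $[0,s_0]$ at which $G\le0$, or $s_*=0$ if there is none. The first identity gives
$$\int_0^{s_*}\beta w|\xi|^2\le|G(0)|+CE .$$
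Since $|G|\lesssim|\xi|^2+|\xi||e|$, the negative part of $G$ satisfies $\int_0^{s_0}\beta wG_-\lesssim|G(0)|+E$. The second identity and the bound $|G(0)|\le|\xi_2(0)||\pi_1(0)|$ now give
$$|\pi_1(0)|^2\lesssim\min_{[0,s_0]}|\pi_1|^2+|\xi_2(0)|^2+E .$$

If $w$ has no zero, the minimum is at most $\|\pi\|^2/S\lesssim Q^2/S$. Otherwise take an interval $I\subset[0,S]$ containing $s_0$, of length $l=\min(S,\|e\|/(\hbar Q))$. On $I$ we have $|w|\le C_0\hbar l$, so $\|\pi\|_{L^2(I)}\lesssim\|e\|$. Hence
$$|\pi_1(s_0)|^2\lesssim l^{-1}\|e\|^2+\|e\|(\beta\|e\|+\|g\|)\lesssim Q^2/S+\hbar Q\|e\|+E .$$
If $e=0$, replace $\|e\|$ in this last step by a positive number and let it tend to zero. ∎

**Lemma 4.2.** *Let $R,h$ range over a compact subset of $(0,\infty)$. Let $\operatorname{Re}\sigma\ge0$, $m\in\mathbb R$ and $|\sigma|^2+m^2=1$. For every $\epsilon_1>0$ there are $l,\epsilon_2>0$, independent of these constants, with the following property. If scalar functions on $[0,l]$ satisfy*
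$$R\sigma u-imhb-\mu u''=f_1,\qquad\sigma b-imhu-\kappa b''=f_2,\qquad u(0)=b'(0)=0,$$
*with $\|(u',b')\|_{L^2}\le1$ and $\|(f_1,f_2)\|_{L^2}\le\epsilon_2$, then $|u'(0)|+|b(0)|\le\epsilon_1$.*

*Proof.* Otherwise take counterexamples with $l\to\infty$ and $\epsilon_2\to0$, and divide each by $|u'(0)|+|b(0)|$. A subsequence converges locally to a nonzero solution of the homogeneous system on $[0,\infty)$, with $(u',b')\in L^2$.

This solution is an exponential polynomial. So its derivative decays exponentially, and the solution is bounded. Testing with $(\bar u,\bar b)$ and taking real parts gives $\int(\mu|u'|^2+\kappa|b'|^2)\le0$. Thus $u=0$ and $b$ is constant. Finally $mb=\sigma b=0$, so $b=0$, a contradiction. ∎

### 4.2 Very high frequencies

In (3.1), all terms other than the time derivatives, the diffusion and the pressure are $O(\mathcal E/\delta)$. Test with $\partial_tz$, and then use the elliptic estimates for the Stokes and Laplace operators. This gives
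$$\delta\big(\|Kz\|+\varepsilon\|\nabla^2z\|+\|\nabla p\|\big)\lesssim\mathcal E. \tag{4.1}$$
By Hardy's inequality, also $\delta\|K(\hat z,X,Z)\|\lesssim\mathcal E$.

Let $\Theta$ be a smooth cutoff in $\delta^{7/4}|\Xi|$, equal to 0 below 1 and to 1 above 2. Then $\|\Theta z\|\lesssim\delta^{3/4}\mathcal E$, and the operator norm of $[\Theta,A]$ is at most $C\delta^{7/4}\|\partial_{t,x}A\|_\infty$. Apply $\Theta$ to (3.1) and test with $\Theta z$. All commutator terms are $O(\mathcal E)$ by (4.1), so
$$\varepsilon\|\nabla\Theta z\|^2\lesssim\delta^{-1}\|\Theta z\|^2+\mathcal E\|\Theta z\|\lesssim\delta^{1/2}\mathcal E^2 .$$
The trace inequality $|g|_0^2\le2\|g\|\,\delta\|\partial_yg\|$ and (4.1) now give
$$|\Theta\omega|_{-1/4}^2+|\Theta b_1|_{1/4}^2\lesssim\delta^{7/8}\cdot\delta\|\nabla\Theta z\|\,\big(\varepsilon\|\nabla^2z\|+\|Kz\|\big)\lesssim\delta^{1/8}\mathcal E^2. \tag{4.2}$$

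### 4.3 Freezing the frequency

We decompose at the wave-packet scale of [3]. The symbol $K$ is 1-Lipschitz and at least $\lambda$. Hence there is a partition $\sum_\iota\varphi_\iota(\Xi)^2=1$ with bounded overlap such that
$$\operatorname{supp}\varphi_\iota\subset\{|\Xi-\Xi_\iota|\le K_\iota^{1/2}\},\qquad|\nabla\varphi_\iota|\lesssim K_\iota^{-1/2},\qquad K_\iota=K(\Xi_\iota).$$
For every coefficient $A$ occurring below,
$$\sum_\iota K_\iota\|[\varphi_\iota,A]g\|^2\lesssim\|g\|^2. \tag{4.3}$$
Indeed, for $A=e^{i\vartheta\cdot(t,x)}$ this holds with constant $C|\vartheta|^2$, because
$$\sum_\iota K_\iota|\varphi_\iota(\Xi+\vartheta)-\varphi_\iota(\Xi)|^2\lesssim|\vartheta|^2 .$$
Each of our coefficients is the sum of a function independent of $t$ and a function compactly supported in $t$. Its Fourier transform in $(t,x)$ is thus a measure whose first moment is bounded uniformly in $y$ and $\delta$. Minkowski's inequality gives (4.3).

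By (4.2), we need only consider indices with $K_\iota\lesssim\delta^{-7/4}$. For such an index write $\Xi_\iota=(\tau,k)$, and put
$$\hbar=K_\iota^{-1/2},\qquad\gamma=\delta K_\iota^{1/2},\qquad\beta=\delta\hbar k,\qquad S=\eta K_\iota .$$
Since $\delta\le\lambda^{-4}$, we have
$$\hbar\le\eta,\qquad|\beta|\le\gamma\lesssim\eta,\qquad S\ge1/\eta .$$
Define
$$g^\sharp(\iota,t,x;s)=\delta^{1/2}K_\iota^{1/4}(\varphi_\iota g)(t,x,\delta\hbar s).$$
A prime denotes $\partial_s$. Let $|||\cdot|||$ be the $L^2$ norm in $(\iota,t,x,s)$. Scaling, (4.3) and the support of $\varphi_\iota$ give
$$
\begin{gathered}
|||\hbar g^\sharp|||\le\|g\|,\qquad|||(g^\sharp)'|||\le\delta\|\partial_yg\|,\qquad|||\gamma g^\sharp|||\lesssim\delta\|Kg\|,\\
|||(Ag)^\sharp-Ag^\sharp|||+|||\hbar^2(\partial_{t,x}-i\Xi_\iota)g^\sharp|||\lesssim\|g\| .
\end{gathered}\tag{4.4}
$$

In the rest of this section, $\mathcal M$ denotes a nonnegative function of $(\iota,t,x)$ with
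$$\sum_\iota\iint\mathcal M^2\,dt\,dx\lesssim\mathcal E^2 .$$
We enlarge it finitely many times. We work at fixed $(\iota,t,x)$. The norm $\|\cdot\|$ and the symbol $O(\cdot)$ now refer to $L^2$ in $s$. Coefficients are bounded functions of $s$, with derivative bounded by $C\hbar$.

For $v=z,\hat z,X,Z$, (4.4) gives
$$\|(v^\sharp)'\|+(\gamma+\hbar/\eta)\|v^\sharp\|\le\mathcal M. \tag{4.5}$$
Moreover,
$$\|(u_2^\sharp,b_2^\sharp)''\|\le\mathcal M,\qquad\|(\hat z^\sharp-z^\sharp)/s\|\le\eta\mathcal M. \tag{4.6}$$
The first bound follows from $(u_2^\sharp)''=-\delta\hbar\,\partial_x(u_1^\sharp)'$ and its analogue for $b$. For the second, write $\hat z-z=(y/\delta)G$ with $|G|\lesssim|\zeta/y|$. Then $\hat z^\sharp-z^\sharp=s\hbar G^\sharp$, and Hardy's inequality applies.

Put
$$m=\frac k{K_\iota},\qquad\ell=\frac{\lambda+i\tau+ick}{K_\iota},\qquad\sigma=\ell+imV,\qquad\pi=\hbar^2(\nabla p)^\sharp .$$
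For $0\le s\le2S$ we have $y\le2\eta\gamma\le y_0$, so $B_1=h$ and $U_1=c+V$ there. Applying $\hbar^2(\cdot)^\sharp$ to (3.8) gives, on $[0,2S]$,
$$
\begin{aligned}
R\sigma\hat u^\sharp-imh\hat b^\sharp+\pi&=\mu(u^\sharp)''+O(\eta\mathcal M),\\
\sigma\hat b^\sharp-imh\hat u^\sharp&=\kappa(b^\sharp)''+O(\eta\mathcal M).
\end{aligned}\tag{4.7}
$$
The errors are of four kinds.

* The right sides of (3.8) contribute $O(\eta\mathcal M)$, because $\hbar\le\eta$.
* For a tangential derivative, write $A\partial\hat z=\partial(A\hat z)-(\partial A)\hat z$ and use the last line of (4.4). The term $\lambda R\hat u$ is handled by the same line.
* The terms $\varepsilon\partial_x^2z$ have triple norm at most $C|||\gamma^2z^\sharp|||\lesssim\eta\mathcal E$.
* The terms containing $U_2\partial_y$ or $B_2\partial_y$ have the form $(y/\delta)G$, with $|G|\lesssim\delta|\partial_y\hat z|$. They become $\hbar^2s\cdot\hbar G^\sharp$, and $\hbar^2s\le2\eta$.

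### 4.4 The pressure at the wall

We have $|\ell|^2+m^2\simeq1$. Define
$$\xi=\frac{\bar\ell X^\sharp-imZ^\sharp}{|\ell|^2+m^2}.$$
The coefficients of this combination do not depend on $s$. So $\xi$ satisfies (4.5), and $\|\xi\|_\infty\lesssim\gamma^{-1/2}\mathcal M$. Since $X,Z$ are divergence free and $\nabla p$ is curl free,
$$\xi_2'+i\beta\xi_1=O(\hbar\mathcal M),\qquad\pi_1'-i\beta\pi_2=O(\hbar\mathcal M). \tag{4.8}$$
Indeed, the errors come from applying $\delta\hbar(\partial_x-ik)$ to $X_1^\sharp,Z_1^\sharp,\pi_2$. On the packet this operator has norm at most $\delta=\hbar\gamma$. Also $|||\gamma(X^\sharp,Z^\sharp,\pi)|||\lesssim\mathcal E$ by (4.1).

By (4.4), $\hat b^\sharp=hZ^\sharp+O(\eta\mathcal M)$ and $\hat u^\sharp=X^\sharp+VZ^\sharp+O(\eta\mathcal M)$. The second equation of (4.7) therefore says
$$\Upsilon:=\ell Z^\sharp-imX^\sharp=\frac\kappa h(b^\sharp)''+O(\eta\mathcal M).$$
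From the definition of $\xi$,
$$X^\sharp=\ell\xi+\frac{im\Upsilon}{|\ell|^2+m^2},\qquad Z^\sharp=im\xi+\frac{\bar\ell\,\Upsilon}{|\ell|^2+m^2}.$$
Insert these into the first equation of (4.7), and let $w=\operatorname{Re}(R\sigma^2+m^2h^2)$. The imaginary part of $R\sigma^2$ is bounded by $C\lambda/K_\iota=C\hbar^2/\eta^2$. Using (4.5), we obtain
$$\pi+w\xi=\mu(u^\sharp)''+A(b^\sharp)''+O\big((\eta+\hbar/\eta)\mathcal M\big), \tag{4.9}$$
where $|w|+|A|\lesssim1$ and $|w'|+|A'|\lesssim\hbar$.

We remove the diffusion terms by averaging. Let $N=\eta^{-1/4}$ and $Jg(s)=N^{-1}\int_s^{s+N}g$. Then
$$\|Jg'\|\le2\|g\|/N,\qquad\|[J,w]g\|\lesssim N\hbar\|g\| .$$
By (4.5) and (4.9), on $[0,S]$ we have
$$J\pi+wJ\xi=e,\qquad\|e\|\lesssim(\eta^{1/4}+\hbar/\eta)\mathcal M .$$
The averaged functions also satisfy (4.8).

Next, (4.6) and (4.9) give $\pi_2=-w\xi_2+O(\mathcal M)$. Hence (4.8) implies
$$\int_0^N(|\xi_2'|+|\pi_1'|)\lesssim N\gamma\|\xi\|_\infty+N^{1/2}\eta\mathcal M\lesssim\eta^{1/4}\mathcal M. \tag{4.10}$$
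Since $\xi_2(0)=0$, it follows that $|J\xi_2(0)|\lesssim\eta^{1/4}\mathcal M$.

Apply Lemma 4.1 to $J\xi$ and $J\pi$. We have $Q\lesssim\mathcal M\min(\eta/\hbar,1/\gamma)$, so
$$Q(\hbar\|e\|+\hbar\mathcal M)+Q^2/S\lesssim\eta\mathcal M^2,\qquad Q|\beta|\|e\|\lesssim(\eta^{1/4}+\gamma)\mathcal M^2 .$$
Thus $|J\pi_1(0)|\lesssim\eta^{1/8}\mathcal M$. With (4.10), this gives
$$\sup_{[0,N]}|\pi_1|\lesssim\eta^{1/8}\mathcal M. \tag{4.11}$$

Finally, fix $\epsilon_1>0$ and take $l$ from Lemma 4.2. For large $\lambda$ we have $N\ge l$. In the first components of (4.7) on $[0,l]$, replace $\hat z^\sharp$ by $z^\sharp$, and replace the coefficients by their wall values. By (4.5) and (4.6), this costs $C_l\eta\mathcal M$. Since $U_1=0$ on the wall, $\sigma(0)=(\lambda+i\tau)/K_\iota$.

By (4.11), the pair $(u_1^\sharp,b_1^\sharp)$ thus solves the system of Lemma 4.2 with a force of size $C_l\eta^{1/8}\mathcal M$. For large $\lambda$ we conclude that
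$$|(u_1^\sharp)'(0)|+|b_1^\sharp(0)|\le\epsilon_1\mathcal M .$$
The squares of these two quantities are the wall values of $\delta K_\iota^{-1/2}|\varphi_\iota\omega|^2$ and $\delta K_\iota^{1/2}|\varphi_\iota b_1|^2$. Integrate in $(t,x)$, sum over $\iota$, and add (4.2). This proves Lemma 3.3, and with it Proposition 3.1. ∎

## 5. Nonlinear stability and proof of Theorem 1

**Proposition 5.1.** *Let $W$ be as in Section 3. Suppose that its residual $E$ satisfies $\mathfrak e:=\sup_t\|E\|_{L^2\cap L^\infty}\le\delta^4$. For small $\delta$, every strong solution with the same initial value satisfies*
$$\|W^\varepsilon-W\|_{L^\infty([0,T]\times\Omega)}\le C\delta^{-4}\mathfrak e .$$

*Proof.* Write $W^\varepsilon-W=(r,u,b)$. Then $z=(u,b)$ solves (3.1) with
$$
\begin{aligned}
f_u&=-rDU-E_u-r(Du+u\cdot\nabla U)-\rho^\varepsilon u\cdot\nabla u+b\cdot\nabla b,\\
f_b&=-E_H-u\cdot\nabla b+b\cdot\nabla u .
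\end{aligned}
$$
The density error solves
$$(D+u\cdot\nabla)r=-u\cdot\nabla R-E_\rho. \tag{5.1}$$
On $[0,T']$ define
$$\mathcal X=\|z\|_{L^2L^2}+\delta\|(\nabla z,\partial_tz)\|_{L^2L^2}+\delta^3\|\nabla^2z\|_{L^2L^2}.$$
Interpolation, Agmon's inequality and (5.1) give
$$
\begin{gathered}
\|z\|_{L^\infty L^2}\lesssim\delta^{-1/2}\mathcal X,\qquad\|z\|_{L^\infty H^1}\lesssim\delta^{-2}\mathcal X,\qquad\|z\|_{L^2L^\infty}\lesssim\delta^{-3/2}\mathcal X,\\
\|r\|_{L^\infty L^2}\lesssim\delta^{-1}\mathcal X+\mathfrak e,\qquad\|r\|_{L^\infty L^\infty}\lesssim\delta^{-5/2}\mathcal X+\mathfrak e .
\end{gathered}\tag{5.2}
$$
Put $\mathcal R=\mathfrak e+\delta^{-1}\mathfrak e\mathcal X+\delta^{-7/2}\mathcal X^2$. Since $DU$ is bounded, (5.2) gives
$$\|f\|_\lambda\lesssim\|r\|_\lambda+\mathcal R .$$

To estimate $r$, put $\Gamma=\partial_y(\theta R)$ and $\hat r=r-\Gamma\zeta$. By (3.7) and (5.1),
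$$(D+u\cdot\nabla)\hat r=O(\mathcal N)-E_\rho-u\cdot\nabla(\Gamma\zeta).$$
The last term is bounded in $L^2L^2$ by $C\delta^{-1}\|u\|_{L^2L^\infty}\|b\|_{L^\infty L^2}\lesssim\mathcal R$. The transport estimate and Proposition 3.1 give $\lambda\|\hat r\|_\lambda\lesssim\|f\|_\lambda+\mathcal R$. Hardy's inequality then gives
$$\|r\|_\lambda\lesssim\lambda^{-1/2}\|f\|_\lambda+\mathcal R .$$

Fix $\lambda$ large. Then $\|f\|_\lambda\lesssim\mathcal R$, and Proposition 3.1 gives $\mathcal X\le C\mathcal R$ for every $T'\le T$. The quantity $\mathcal X$ is continuous in $T'$ and vanishes at $T'=0$. Since $\mathfrak e\le\delta^4$, we conclude that $\mathcal X\lesssim\mathfrak e$ on $[0,T]$. The bound for $r$ follows from (5.2).

It remains to bound $z$ uniformly. Write its equations as
$$\rho^\varepsilon\partial_tu-\mu\varepsilon\Delta u+\nabla p=G_u,\qquad\partial_tb-\kappa\varepsilon\Delta b=G_b .$$
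Ladyzhenskaya's inequality gives $\|\nabla z\|_{L^4L^4}\lesssim\delta^{-5/2}\mathfrak e$. With (5.2), this yields $\|G\|_{L^4L^2}\lesssim\delta^{-2}\mathfrak e$.

We use de Simon's theorem [4]: a nonnegative self-adjoint operator on a Hilbert space has maximal $L^p$ regularity for $1<p<\infty$, with a constant depending only on $p$. Take a partition of unity in time, with short intervals independent of $\varepsilon$. On each interval $\rho^\varepsilon$ is uniformly close to some $R(t_1)$. The theorem applies to the Stokes operator on the solenoidal fields in $L^2(R(t_1)\,dx\,dy)$, and to the Laplacian acting on $b$. The term $(\rho^\varepsilon-R(t_1))\partial_tu$ is removed by a Neumann series in $L^2_tL^2\cap L^4_tL^2$. Hence
$$\|\partial_tz\|_{L^4L^2}+\varepsilon\|z\|_{L^4H^2}\lesssim\delta^{-2}\mathfrak e .$$
Finally, $W^{1,4}_tL^2\cap L^4_tH^2\subset C_tH^{5/4}\subset L^\infty$. ∎

*Proof of Theorem 1.* By Proposition 2.1, prepared data exist, and the profiles of $W^{(n)}$ stabilize as $n\to\infty$. Their limits define $W_l,\tilde W_l$. Proposition 5.1 gives $W^\varepsilon-W^{(n+4)}=O(\delta^n)$ in $L^\infty$. The family $W^{(n+4)}$ differs from the sum in (1.5) by $O(\delta^n)$. ∎

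## 6. Proof of Theorem 2

We follow Grenier's scheme [10], with a compact-perturbation argument of the kind used in [1]. The notation of this section is independent of Sections 3–5.

The density is identically 1. Rescale $(t,x,y)=\delta(\tau,X,Y)$. The perturbation $z=(u,b)$ of the shear flow solves
$$\partial_\tau z=(\mathcal T+\mathcal K+\delta\mathcal A)z+\mathcal Q(z,z).$$
With $\mathbb P$ the Leray projection, applied to each component, and $U=U_s(\delta\tau,Y)$,
$$\mathcal Tz=\mathbb P(-U\partial_Xu+\partial_Xb,\ -U\partial_Xb+\partial_Xu),\qquad\mathcal Kz=\mathbb P\big((-U_Yu_2,0),\ (U_Yb_2,0)\big).$$
The diffusion operator $\mathcal A$ is self-adjoint and nonpositive. The quadratic term satisfies $\langle\mathcal Q(v,v'),v'\rangle=0$.

Let $\mathcal H_k$ be the $L^2$ space of pairs of solenoidal fields proportional to $e^{ikX}$. On $\mathcal H_k$, the operator $\mathcal T$ is bounded and skew-adjoint. The operator $\mathcal K$ is compact, because $\partial_Y(u_2,b_2)=-ik(u_1,b_1)$ and $U_Y$ decays. Write $\mathcal T_0,\mathcal K_0$ for their values at $\tau=0$. Let $\sigma(k)$ be the spectral abscissa of $\mathcal T_0+\mathcal K_0$ on $\mathcal H_k$, and put $\sigma_*=\sup_k\sigma(k)\le\|U_0'\|_\infty$.

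**Step 1: a profile with $\sigma_*>0$.** Let $k>0$, $\operatorname{Im}c>0$ and $w=1-(U_0-c)^2$. The stream functions $(U_0-c)\chi e^{ikX}$ and $\chi e^{ikX}$ give an eigenfunction with eigenvalue $-ikc$ if
$$(w\chi')'=k^2w\chi,\qquad\chi(0)=0,\qquad\chi(\infty)=0 .$$
Solve $\chi'=q/w$, $q'=k^2w\chi$ with $(\chi,q)(0)=(0,1)$. The decay condition is the vanishing of the holomorphic function $\mathcal D(c)=(q+kw\chi)(2)$.

For the step profile $M\mathbf 1_{Y>1}$,
$$\mathcal D(c)=e^k\Big(\cosh k+\frac{1-(M-c)^2}{1-c^2}\sinh k\Big).$$
This function has a zero with $\operatorname{Im}c>0$ when $M^2>(1+\coth k)^2/\coth k$. Since $M>2$, that inequality holds for large $k$. Approximate the step in $L^1(0,2)$ by smooth monotone profiles $U_0$. Since $|w|\ge(\operatorname{Im}c)^2$, the functions $\mathcal D$ converge locally uniformly. Hurwitz's theorem gives a smooth profile with $\sigma_*>0$.

Fix this profile, and fix $\alpha>0$ with $\sigma(\alpha)>\frac34\sigma_*$. Choose an eigenvalue $\lambda_*$ on $\mathcal H_\alpha$ with $\operatorname{Re}\lambda_*=\sigma(\alpha)$. It is isolated, since $\mathcal K_0$ is compact.

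**Step 2: adding diffusion.** Fix $k$. For $\operatorname{Re}\lambda>0$, the resolvent $\mathcal R_\delta=(\lambda-\mathcal T_0-\delta\mathcal A)^{-1}$ has norm at most $1/\operatorname{Re}\lambda$. It converges strongly to $\mathcal R_0$, because
$$\mathcal R_\delta(\lambda-\mathcal T_0)v-v=\delta\mathcal R_\delta\mathcal Av\qquad(v\in D(\mathcal A)).$$
Hence $\mathcal R_\delta\mathcal K_0\to\mathcal R_0\mathcal K_0$ in norm, locally uniformly in $\lambda$.

The resolvent of $\mathcal L_\delta=\mathcal T_0+\mathcal K_0+\delta\mathcal A$ is $(1-\mathcal R_\delta\mathcal K_0)^{-1}\mathcal R_\delta$. It is therefore uniformly bounded and strongly convergent on compact subsets of the right half-plane that avoid the limiting spectrum. The Riesz projections converge strongly. So $\mathcal L_\delta$ has eigenvalues $\lambda_\delta\to\lambda_*$ on $\mathcal H_\alpha$.

Let $\Phi_\delta$ be normalized eigenfunctions. Pairing the eigenvalue equation with $\Phi_\delta$ gives
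$$\delta\|\nabla\Phi_\delta\|^2\lesssim1,\qquad\|\Phi_\delta\|_{L^2(Y\le2)}\gtrsim1. \tag{6.1}$$
By elliptic regularity, each Sobolev norm of $\Phi_\delta$ grows at most like a power of $1/\delta$.

The numerical range of $\mathcal L_\delta$ on $\mathcal H_k$ lies in a half-strip $\{\operatorname{Re}\lambda\le C_k,\ |\operatorname{Im}\lambda|\le C_k\}$. For $\varrho>0$, integrate the resolvent along a vertical segment on $\operatorname{Re}\lambda=\sigma(k)+\varrho$, continued by two leftward rays outside that strip. Together with the energy bound for $\tau\le1$, this gives
$$\|e^{\tau\mathcal L_\delta}\|_{\mathcal H_k\to\mathcal H_k}\le C_{k,\varrho}\,e^{(\sigma(k)+\varrho)\tau} \tag{6.2}$$
for small $\delta$. The time-dependent operator differs from $\mathcal L_\delta$ by $O(\delta\tau)$ in norm. By Gronwall's inequality, its propagator obeys the same bound between any two times in $[0,\delta^{-1/4}]$.

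**Step 3: the nonlinear solution.** Take $\delta$ with $\alpha/\delta\in\mathbb N$, and work on a cell of period $2\pi/\alpha$ in $X$. Fix a large $N$, and put
$$A(\tau)=\delta^Ne^{\tau\operatorname{Re}\lambda_\delta},\qquad\mathsf a=\delta^{-1/2}A .$$
Let $\tau_\delta=O(|\log\delta|)$ be the time at which $A=\delta^{4/5}$. We work on $[0,\tau_\delta]$, where $\mathsf a\le\delta^{3/10}$.

Let $z$ and $z^{(1)}$ be the nonlinear and linear solutions with initial value $\delta^N\operatorname{Re}\Phi_\delta$. Duhamel's formula and (6.2), with $\varrho$ small depending on $N$, give
$$\|z^{(1)}-\delta^N\operatorname{Re}(e^{\lambda_\delta\tau}\Phi_\delta)\|\lesssim\delta^{N+1}\tau^2e^{(\sigma(\alpha)+\varrho)\tau}=o(A). \tag{6.3}$$

For $2\le l\le n$, let $z^{(l)}$ solve the linear equation with zero data and force $\sum_{i+j=l}\mathcal Q(z^{(i)},z^{(j)})$. Only finitely many frequencies in $X$ occur. For such fields the normal components are bounded in $L^\infty$ by the $L^2$ norm of the field, so
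$$\|\mathcal Q(v,v')\|\lesssim\|v\|\,\|v'\|_{H^1}.$$
Since $2\operatorname{Re}\lambda_\delta>\frac32\sigma_*$, induction gives
$$\|z^{(l)}\|+\delta^{1/2}\|z^{(l)}\|_{H^1}\lesssim\delta^{1/2}\mathsf a^l\qquad(1\le l\le n).$$
The $L^2$ bound here comes from (6.2) and (6.3). The $H^1$ bound then follows from Duhamel's formula for $\delta\mathcal A-1$, from (6.1), and from
$$\|(-\delta\mathcal A)^{1/2}e^{\tau(\delta\mathcal A-1)}\|\le\tau^{-1/2}e^{-\tau}.$$

The sum $z^{\rm app}=\sum_{l\le n}z^{(l)}$ has residual $O(\delta^{1/2}\mathsf a^{n+1})$ in $L^2$. By the one-dimensional Sobolev inequality,
$$\delta^{-1}\|z^{\rm app}\|_\infty^2\lesssim\delta^{-1/2}\mathsf a^2\le\delta^{1/10}.$$
In the energy estimate for $v=z-z^{\rm app}$, the interaction term is at most $C\|z^{\rm app}\|_\infty\|v\|\|\nabla v\|$ after integration by parts. Using the diffusion, we obtain for small $\delta$
$$\frac d{d\tau}\|v\|\le(\|U_0'\|_\infty+1)\|v\|+C\delta^{1/2}\mathsf a^{n+1}.$$
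Choose $n$ with $(n+1)\sigma(\alpha)>\|U_0'\|_\infty+2$. Then $\|v\|\lesssim\delta^{1/2}\mathsf a^{n+1}$, and hence $z-z^{(1)}=o(A)$ in $L^2$.

By (6.1) and (6.3),
$$\|z(\tau_\delta)\|_\infty\gtrsim\|z(\tau_\delta)\|_{L^2(Y\le2)}\gtrsim\delta^{4/5}=\varepsilon^{2/5}.$$
The constant is independent of $N$ once $\delta$ is small enough. The physical time $\delta\tau_\delta$ tends to zero.

Finally, let $N\to\infty$ along a sufficiently rapidly decreasing sequence of values of $\delta$, and take the perturbation to be zero for all other $\delta$. The initial perturbations satisfy (1.2), and they are smaller than every power of $\delta$ in every Sobolev norm. Adding them to $W_s^\varepsilon$ changes no profile, so the data are prepared. ∎
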